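\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,tikz,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\SW}{\textsc{SW-Temp.\ Coloring}}
\newcommand{\SWk}{\textsc{SW-Temp.\ $k$-Coloring}}
\newcommand{\BSAT}{\textsc{3-Occurrence 3-SAT}}
\newcommand{\NAE}{\textsc{Monotone NAE-3-SAT}}

\title{One Gadget Suffices for the Hardness of\\ Sliding Window Temporal Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the edges of a graph come and go, it may be enough for a coloring to separate the endpoints of each edge from time to time. Sliding window temporal coloring asks that this happen in every window of $\Delta$ consecutive time slots in which the edge appears. Mertzios, Molter, and Zamaraev showed that the problem is NP-hard for $\Delta=2$ and any number $k\ge2$ of colors, even with three time slots, a $(k+1)$-colorable underlying graph of maximum degree $O(k)$, and snapshots whose components have size $O(k)$. We give a short proof of this theorem. It uses a single gadget, an odd cycle joined to a clique, treats all $k$ at once, and yields the explicit bounds $3k-2$ on the degree and $k+5$ on the component size. We also shorten their proof of hardness for underlying graphs with a small vertex cover, lowering the bound from $2k+13$ to $2k+2$.
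\end{abstract}

\section{Introduction}\label{sec:intro}

In many networks, such as those formed by moving radio devices, a link can be used only at certain moments. A standard way to record this, going back to Kempe et al.~\cite{KKK}, is to keep the vertices fixed and to list for each edge the moments at which it exists.

\begin{definition}[Temporal Graph]
Let $G=(V,E)$ be a graph, and let $\lambda(e)$ be a finite nonempty set of positive integers for each $e\in E$. We call $(G,\lambda)$ a \emph{temporal graph} with \emph{underlying graph} $G$, and we say that $e$ is \emph{active} in the time slots belonging to $\lambda(e)$.
\end{definition}

A classical problem usually has several temporal counterparts; see Michail~\cite{Michail} for a survey. One way to obtain a counterpart is to impose the classical requirement once in every time window of a given length, as Akrida et al.~\cite{AMSZ} did for vertex cover. For coloring, Yu et al.~\cite{Yu} and Adamson et al.~\cite{AMS} keep the coloring proper at all times and charge for color changes. Ibiapina et al.~\cite{INRR} require it to stay proper during the transitions as well.

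Our subject is the window version of coloring, \textsc{Sliding Window Temporal Coloring} (\SW), which is due to Mertzios, Molter, and Zamaraev~\cite{MMZ} and was studied further by Marino and Silva~\cite{MS}. Vertices may change color freely, but an edge that appears in a window of $\Delta$ slots must have differently colored endpoints at one of its appearances in that window. The main hardness result of~\cite{MMZ}, Theorem~4.2 there,\footnote{Theorem numbers and descriptions of the proofs in~\cite{MMZ} refer to the arXiv version of November 2018.} shows that this is intractable even when each of only three time slots presents a graph with components of bounded size. Its proof, the only one we know of, uses a variable gadget with five vertices and a clause gadget with eighteen vertices in three layers. The two are connected by paths that depend on the signs of the literals. The argument is given for two colors, and the details for more colors are omitted.

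\subsection{Our Contribution.}

In Section~\ref{sec:hard} we prove the full theorem, for every $k\geq2$, with one gadget (Theorem~\ref{thm:main}). Each occurrence of a literal in a formula becomes an edge that is always active. An odd cycle through some of these edges forces one of them to be monochromatic, and any one of them will do. In the middle slot we pass such a cycle through each clause, so each clause chooses a literal. In the two outer slots we pass such cycles through complementary pairs, so no such pair is chosen in full. A variable with three occurrences has at most two complementary pairs, and there are two outer slots to hold them. Thus no gadget has to store a truth value, and no paths have to carry one from a variable to a clause. The only external fact needed is the NP-hardness of satisfiability with three occurrences per variable, whose short proof we recall.

Two ingredients already appear in~\cite{MMZ}: odd cycles force monochromatic edges, and an always active edge that is monochromatic in the middle slot must be properly colored in both outer slots. Viewing satisfiability as a choice of non-complementary occurrences goes back to Karp's reduction to \textsc{Clique}~\cite{Karp}. Using up $k-2$ colors with a clique is folklore. What is new is the arrangement that lets one gadget do all the work.

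In Section~\ref{sec:vc}, which the main proof does not use, we also simplify the reduction of~\cite[Theorem~4.9]{MMZ} for underlying graphs of bounded vertex cover number (Theorem~\ref{thm:vc}).

\section{Preliminaries and Notation}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. The \emph{lifetime} $T$ of a temporal graph $(G,\lambda)$ is its largest time label. For $t\in[T]$, the \emph{snapshot} $G_t$ is the graph on $V$ formed by the edges active in slot~$t$. A \emph{$k$-coloring} of a graph is any map from its vertices to $[k]$. An edge is \emph{monochromatic} if its endpoints get the same color, and a graph is \emph{$k$-colorable} if some $k$-coloring leaves no edge monochromatic.

\subsection{\textsc{Sliding-Window Temporal Coloring.}}

A \emph{temporal $k$-coloring} is a sequence $\phi=(\phi_1,\dots,\phi_T)$ of $k$-colorings of $V$. An edge is \emph{monochromatic in slot $t$} if it is monochromatic under $\phi_t$. A \emph{$\Delta$-window} is a set of $\Delta$ consecutive slots of $[T]$.

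\begin{definition}[\cite{MMZ}]
A temporal $k$-coloring is \emph{$\Delta$-proper} if, whenever an edge $e$ is active in some slot of a $\Delta$-window $W$, there is a slot of $W$ in which $e$ is active and not monochromatic.
\end{definition}

\noindent\fbox{\begin{minipage}{0.97\textwidth}
$\Delta$-\SWk\\[1mm]
\textbf{Input:} A temporal graph $(G,\lambda)$ of lifetime at least $\Delta$.\\
\textbf{Question:} Has $(G,\lambda)$ a $\Delta$-proper temporal $k$-coloring?
\end{minipage}}
\medskip

Call an edge \emph{permanent} if it is active in all slots, and \emph{transient} if it is never active in two consecutive slots. A $2$-window contains two appearances of each permanent edge and at most one appearance of each transient edge. The definition therefore reads as follows.

\begin{observation}\label{obs:rules}
Let $T\geq2$ and let every edge be permanent or transient. A temporal $k$-coloring is $2$-proper if and only if
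\begin{itemize}
\item[\textup{(P1)}] no transient edge is monochromatic in a slot in which it is active, and
\item[\textup{(P2)}] no permanent edge is monochromatic in two consecutive slots.
\end{itemize}
\end{observation}

\subsection{Satisfiability.}\label{sec:sat}

\BSAT\ asks whether a CNF formula is satisfiable, given that each clause has one to three literals, on distinct variables, and that each variable occurs at most three times in total. It is NP-hard by the following reduction from \textsc{3-SAT}, due to Tovey~\cite{Tovey}. If a variable has $d\geq4$ occurrences, replace them by new variables $x_1,\dots,x_d$ and add the clauses $(\lnot x_i\vee x_{i+1})$, with indices modulo $d$. These clauses force all $x_i$ to be equal, each $x_i$ occurs three times, and the formula grows only by a constant factor.

\section{\SW}\label{sec:SW}

\subsection{NP-Hardness.}\label{sec:hard}

Fix $k\geq2$. We first describe the gadget. Given disjoint edges $e_i=\{a_i,b_i\}$ for $i\in[r]$, a \emph{ring} on these edges is built in two steps. Add a new vertex $z$ and complete the odd cycle
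\[
(z,\,a_1,\,b_1,\,a_2,\,b_2,\,\dots,\,a_r,\,b_r,\,z).
\]
Then add a clique of $k-2$ new vertices, each adjacent to the whole cycle. For $k=2$ the ring is just the cycle.

\begin{lemma}\label{lem:ring}
Every $k$-coloring of a ring leaves some edge monochromatic. For each $i\in[r]$, some $k$-coloring leaves only $e_i$ monochromatic.
\end{lemma}
\begin{proof}
To avoid monochromatic edges one needs $k-2$ colors for the clique and three further colors for the odd cycle. For the second claim, give the clique the colors $3,\dots,k$, and alternate the colors $1$ and $2$ along the path obtained by deleting $e_i$ from the cycle.
\end{proof}

The following is \cite[Theorem~4.2]{MMZ}, with explicit values in place of its two $O(k)$ bounds.

\begin{theorem}\label{thm:main}
For every $k\geq2$, the problem $2$-\SWk\ is NP-hard on temporal graphs of lifetime $3$ that satisfy all of the following:
\begin{itemize}
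\item $G$ is $(k+1)$-colorable;
\item $G$ has maximum degree at most $3k-2$;
\item each connected component of each snapshot has at most $k+5$ vertices.
\end{itemize}
\end{theorem}

\begin{figure}[t]
\centering
\begin{tikzpicture}
\foreach \xs/\len/\slot/\occs in {0/5/1/{1,4}, 4.5/7/2/{1,2,3}, 9/5/3/{1,5}}{
  \begin{scope}[shift={(\xs,0)}]
    \foreach \p in {1,...,\len}{
      \draw ({90+360*(\p-1)/\len}:1) -- ({90+360*\p/\len}:1);}
    \foreach \occ [count=\q] in \occs {
      \draw[line width=2.2pt] ({90+360*(2*\q-1)/\len}:1) -- ({90+720*\q/\len}:1);
      \node at ({90+360*(2*\q-0.5)/\len}:1.25) {$e_{\occ}$};}
    \foreach \p in {1,...,\len}{
      \node[circle,draw,fill=white,inner sep=2pt] at ({90+360*\p/\len}:1) {};}
    \node at (0,-1.8) {slot $\slot$};
  \end{scope}}
\end{tikzpicture}
\caption{The three rings through the edge $e_1$, for $k=2$. Occurrences $1,2,3$ form a clause, occurrence $1$ is $\lnot x$, and occurrences $4$ and $5$ are $x$. Bold edges are permanent. Every other edge is active only in the slot shown.}
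\label{fig:rings}
\end{figure}

\begin{proof}
Let $\Phi$ be an instance of \BSAT. We regard each clause as a set of occurrences of literals. A \emph{conflict} is a pair consisting of an occurrence of some variable $x$ and an occurrence of $\lnot x$. Since $x$ occurs at most three times, it has at most two conflicts.

\emph{Construction:} Let $\mathcal F_2$ be the set of clauses. For each variable, put its first conflict (if any) into $\mathcal F_1$ and its second conflict (if any) into $\mathcal F_3$. For each occurrence $o$, create two vertices and a permanent edge $e_o=\{a_o,b_o\}$ between them. For each $t\in[3]$ and each $S\in\mathcal F_t$, build a ring on the edges $e_o$ with $o\in S$, and make its added edges active in slot $t$ only; see Figure~\ref{fig:rings}. This takes polynomial time.

No clause contains a conflict, so two occurrences share at most one ring. Hence no edge is added twice, and all added edges are transient. The members of each $\mathcal F_t$ are pairwise disjoint. The components of $G_t$ are therefore the rings of $\mathcal F_t$, single edges, and isolated vertices.

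We show that $\Phi$ is satisfiable if and only if some temporal $k$-coloring satisfies (P1) and (P2).

\emph{($\Rightarrow$):} Fix a satisfying assignment and \emph{choose} one true occurrence in each clause. Every conflict contains a false, and hence unchosen, occurrence. Using Lemma~\ref{lem:ring}, color each ring in its slot $t$ so that its only monochromatic edge is some $e_o$, where $o$ is chosen if $t=2$ and unchosen if $t\in\{1,3\}$. Color the other components without monochromatic edges. Then (P1) holds. So does (P2), because no occurrence is both chosen and unchosen.

\emph{($\Leftarrow$):} By Lemma~\ref{lem:ring} and (P1), every $S\in\mathcal F_t$ contains an occurrence $o$ such that $e_o$ is monochromatic in slot $t$. Call $o$ \emph{chosen} if $e_o$ is monochromatic in slot $2$. Then every clause contains a chosen occurrence. Every conflict contains an occurrence whose edge is monochromatic in slot $1$ or $3$, and by (P2) that occurrence is not chosen. So no two chosen occurrences are complementary, and making them all true satisfies $\Phi$.

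\emph{The three restrictions:} Give color $1$ to all vertices $a_o$, color $2$ to all $b_o$, color $3$ to the vertex $z$ of each ring, and colors $4,\dots,k+1$ to the clique of each ring. This leaves no edge of $G$ monochromatic. A ring has at most $7+(k-2)=k+5$ vertices, which bounds the components. Each $a_o$ and each $b_o$ has one permanent edge and $k-1$ further edges in each of at most three rings, so its degree is at most $3k-2$. Each $z$ has degree $k$. Clique vertices exist only for $k\geq3$, and their degree is at most $k+4\leq3k-2$.
\end{proof}

The consequences drawn in~\cite[Lemma~4.1 and Corollary~4.4]{MMZ} for longer windows and for the Exponential Time Hypothesis (ETH) follow in the same way from the new reduction.

\begin{cor}\label{cor:eth}
For all fixed $k,\Delta\geq2$, the problem $\Delta$-\SWk\ is NP-hard with lifetime $\Delta+1$ under the three restrictions of Theorem~\ref{thm:main}. Assuming ETH, these instances cannot be solved in time $2^{o(n)}$, where $n=|V|$.
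\end{cor}
\begin{proof}
Insert $\Delta-2$ edgeless snapshots between $G_2$ and $G_3$. Apart from these, the two $\Delta$-windows consist of $G_1,G_2$ and of $G_2,G_3$, so the answer is unchanged. Combined with Section~\ref{sec:sat}, the reduction turns a \textsc{3-SAT} formula with $m$ clauses into a temporal graph with $O(km)$ vertices. Under ETH, \textsc{3-SAT} has no $2^{o(m)}$-time algorithm~\cite{IPZ}.
\end{proof}

\subsection{Structural Graph Parameters.}\label{sec:vc}

We turn to \cite[Theorem~4.9]{MMZ}, which gives hardness for vertex cover number at most $2k+13$. That reduction stores truth values in vertices whose colors alternate over time, and it tests the clauses one by one with a permanent triangle. We keep both ideas. It also uses ten further vertices to make exactly one variable per clause true. These can be dropped, since the triangle alone tests that three values are not all equal.

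In \NAE\ we are given triples $(x_{j,1},x_{j,2},x_{j,3})$, $j\in[m]$, of Boolean variables, with repetitions allowed. The question is whether some assignment makes no triple constant. This is \textsc{Set Splitting} for sets of size at most three, which is NP-hard~\cite{Lovasz} (see also~\cite[Problem~SP4]{GJ}).

\begin{theorem}\label{thm:vc}
For every $k\geq2$, the problem $2$-\SWk\ is NP-hard on temporal graphs whose underlying graph has a vertex cover of size $2k+2$.
\end{theorem}
\begin{proof}
We reduce from \NAE.

\emph{Construction:} Let $T=2m$. The \emph{base} vertices are $u,u',p,q,w_1,w_2,w_3$, and one vertex $v_x$ for each variable $x$. The permanent edges are those of the triangle $w_1w_2w_3$ and all edges $\{v_x,u\}$ and $\{v_x,u'\}$. The remaining edges are transient:
\begin{itemize}
\item The edge $\{u,u'\}$ is active in the even slots, and the path $(u,p,q,u')$ in the odd slots.
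\item For $j\in[m]$ and $i\in[3]$, the edge $\{w_i,v_{x_{j,i}}\}$ is active in slot $2j$.
\item For $s\in\{0,1\}$, a set $Q_s$ of $k-2$ new vertices forms a clique adjacent to all base vertices in the slots $t\equiv s\pmod 2$.
\end{itemize}
This takes polynomial time, and $\{u,u',p,w_1,w_2,w_3\}\cup Q_0\cup Q_1$ is a vertex cover of size $2k+2$.

\emph{($\Rightarrow$):} Take an assignment with no constant triple. In all slots, color each $Q_s$ with $3,\dots,k$, color $u$ and $q$ with $1$, and color $u'$ and $p$ with $2$. If $x$ is true, give $v_x$ color $1$ in the even slots and color $2$ in the odd slots. If $x$ is false, do the reverse. In slot $2j$, give $w_i$ the color in $\{1,2\}$ that $v_{x_{j,i}}$ does not have. As triple $j$ is not constant, exactly one triangle edge is monochromatic in this slot. For each odd slot, some triangle edge is therefore monochromatic in neither adjacent slot. Color the triangle with $1$ and $2$ in the odd slot so that only this edge is monochromatic. Now (P1) and (P2) hold.

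\emph{($\Leftarrow$):} By (P1), in each slot the active clique takes $k-2$ colors and leaves only two for the base vertices. The vertices $u$ and $u'$ get different colors, since an active transient path of odd length joins them. So in each slot exactly one of $\{v_x,u\}$ and $\{v_x,u'\}$ is monochromatic, and by (P2) the two edges take turns. Thus $v_x$ either agrees with $u$ in all even slots or agrees with $u'$ in all even slots. Set $x$ to true in the first case and to false in the second.

Suppose that triple $j$ is constant. In slot $2j$ its vertices $v_{x_{j,i}}$ share one color, so by (P1) the vertices $w_1,w_2,w_3$ all have the other. By (P2), no triangle edge is monochromatic in slot $2j-1$. This is impossible with two colors.
\end{proof}

\section{Conclusion}

The hardness of \SW\ on three snapshots with small components comes down to one gadget, used in the middle slot to choose literals and in the outer slots to forbid contradictory choices. The bound $k+1$ on the chromatic number is best possible, since a $k$-colorable underlying graph always gives a yes-instance. We have not tried to optimize the other bounds. It would be interesting to determine, for each $k$, the smallest component size and the smallest vertex cover number at which the problem becomes NP-hard.

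\end{document}
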